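\documentclass[12pt, letterpaper]{article}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{\textbf{Stable SUSY Breaking in the Pyramid Scheme}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize \noindent
We study the ground state of the Pyramid Scheme without approximating its K\"ahler potential. For generic couplings of the singlets to the trianons, the three singlet models in the literature have exactly supersymmetric vacua, whatever the singlet superpotential. If that superpotential is linear then, for any number of singlets, SUSY is either unbroken or broken only in free fields. We construct a Pyramid Scheme with five singlets which does have the intended ground state. In the limit of weak singlet couplings, with the Pyramid gauge interaction kept strong, we find the sharp condition for absolute stability, show that the trianon condensates preserve color, and compute the gaugino and sfermion masses. The unknown K\"ahler potential drops out of all of these results. The LHC bound on the gluino requires a SUSY breaking scale well above the nominal holographic estimate.
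\end{abstract}

\newpage
\tableofcontents
\vspace{1cm}

\section{Introduction: The Pyramid Scheme and its Ground State}

The Pyramid Scheme cannot afford a meta-stable vacuum. It was proposed \cite{pyramid1} as the low energy description of a stable de Sitter space, in which the cosmological constant fixes the SUSY breaking order parameter to be $F\approx K\,(8\ {\rm TeV})^2$, with $K$ nominally of order one \cite{update}. Banks and Fortin \cite{tunneling} argued that such a description must break SUSY in its true ground state when gravity is switched off. The model therefore depends on a global property of the potential, in a theory with a strongly coupled sector.

That sector is an $SU_P(3)$ gauge theory with nine flavors, the trianons $T_i,\tilde T_i$, $i=1,2,3$. We write them as $3\times3$ matrices, with the Pyramid index labeling the rows of $T_i$ and the columns of $\tilde T_i$. The other index belongs to the $i$th factor of the trinification group $SU(3)^3$, color being the third. Each standard model gauge group thus sees three extra flavors. There are also $n$ singlets $S$, and the superpotential is
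\begin{equation}\label{W}
W=W_S(S)+\sum_{A=1}^4 m_A(S)\,O_A+\sum_{i=2,3}\left(g_i\det T_i+\tilde g_i\det\tilde T_i\right)+W_{std},
\end{equation}
$$O_i=\tr \tilde T_iT_i,\qquad O_4=H_uH_d,\qquad m_A(S)=\mu_A+y_A\cdot S .$$
$W_{std}$ contains the quark and lepton Yukawa couplings. We adopt three assumptions from \cite{update}. One colorless trianon, which we label $T_1$, has no determinant terms, so that its baryon can be the dark matter. It does couple to the singlets, $y_1\neq0$. All couplings are perturbative between the heavy trianon masses and the unification scale $M_U$. The one loop beta function of $SU_P(3)$ vanishes, so its instanton factor $q=e^{2\pi i\tau_P}$ is dimensionless. We work with the renormalizable theory, and neglect gravity and standard model instantons.

Banks and Torres \cite{update} took $n=3$ and $W_S=f\cdot S$. They integrated out $T_{1,2}$, described $T_3$ below its confinement scale $\Lambda_3$ by Seiberg's Lagrangian \cite{seiberg}, and concluded that SUSY is broken because the three singlet equations contain only two unknowns. They had to assume that $T_{1,2}$ are heavy at the minimum and that color is unbroken. Their gaugino masses contain unknown coefficients, and the rest of the spectrum depends on an unknown K\"ahler potential. A numerical study followed \cite{spectra}, using approximations to that potential which its authors describe as uncontrolled. Banks later added singlet self-couplings \cite{review} and estimated the mixing of gauginos with composite fermions \cite{dirac}.

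We will show that these models generically have supersymmetric ground states, and find the step at which the counting argument fails. We will then give a model for which the properties assumed in \cite{update} can be derived, and the coefficients computed.

There is a general obstacle to such a construction. In a renormalizable Wess-Zumino model, the gaugino masses vanish at leading order in $F$ if the tree level pseudo-moduli space is stable everywhere \cite{ks}. Known ways around this use extra gauge interactions or non-canonical K\"ahler terms \cite{nty,nakai,cascade}. The idea closest to ours is due to Dudas, Lavignac and Parmentier \cite{dlp}, who proposed that one loop energies could make the desired vacuum the lowest. They treated weakly coupled messengers and compared the neighborhoods of two tree level vacua, noting that other minima were not excluded. Their stability condition suppresses the $F$ term seen by the messengers by a loop factor. Our argument bounds the energy over the whole field space, applies to confined messengers, and needs a suppression by only the square root of a loop factor.

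\subsection{The supersymmetric vacua}\label{susy}

We first demonstrate that {\it if the four vectors $y_A$ span an $n$ dimensional space, then \eqref{W} has a supersymmetric ground state, for every $W_S$ and all $g_i,\tilde g_i$.}

Choose a subset $I\subset\{1,2,3,4\}$, containing $1$, such that the $y_A$ with $A\in I$ form a basis. Let $S_*$ be the solution of $m_A(S)=0$ for $A\in I$, and define numbers $o_A$ by
$$\partial W_S(S_*)=-\sum_{A\in I}o_A\,y_A,\qquad o_A=0\quad{\rm for}\ A\notin I .$$
Set $S=S_*$, set the squarks and sleptons to zero, and take
\begin{equation}\label{vac}
T_1=v\,{\bf 1},\qquad \tilde T_1=\frac{o_1}{3v}\,{\bf 1},\qquad T_i=\tilde T_i=\sqrt{o_i}\ {\rm diag}(1,0,0)\quad(i=2,3),
\end{equation}
with $v$ arbitrary. Give the neutral Higgs fields VEVs of equal magnitude, with $H_uH_d=o_4$. The singlet $F$ terms vanish by construction. Every charged field with a VEV has zero mass, and the derivative of a determinant vanishes on a matrix of rank at most one, so the other $F$ terms vanish too. $T_1$ and $\tilde T_1$ do not contribute to the $D$ terms because the generators are traceless. The contributions of the remaining fields cancel in pairs. This is a classical supersymmetric vacuum.

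It survives in the quantum theory. For large $v$, $SU_P(3)$ is completely broken at a scale where it is perturbative. Integrate out the massive vector multiplets and keep all of the uneaten chiral fields. The resulting K\"ahler metric is smooth, and the superpotential is regular in $q$, $m_1$ and $\tilde T_1$. Only instantons can correct it. Following \cite{holomorphy}, consider the $U(1)$ under which $\tilde T_1$, $m_1$ and $q$ have charges $1$, $-1$ and $3$, and everything else in the trianon sector is neutral. The only object of negative charge is $m_1$, so a $k$ instanton term contains the factor $(q\,m_1^3)^k$. Such terms, and their first derivatives, vanish at $m_1=0$. Hence \eqref{vac} is an exact stationary point of $W$, and has zero energy.

For $n\leq4$ the spanning condition holds for generic $y_A$. This covers the models of \cite{update,spectra}, and those of \cite{review} with a conserved trianon number.

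When $W_S=f\cdot S$ we can treat every $n$, and non-generic couplings as well. Let
$$N=\{S:\ y_A\cdot S=0\ \ {\rm for\ all}\ A\},$$
and split the singlets into $N$ and its orthogonal complement in the kinetic metric. The fields in $N$ appear only in their own kinetic and linear terms. They are free, and no loop can mix them with anything else. The rest of the theory satisfies the spanning condition, so its ground state energy is zero. It follows that {\it for linear $W_S$, SUSY is broken if and only if $f$ lies outside the span of all four $y_A$. In either case the interacting fields are exactly supersymmetric in every ground state, and all soft masses vanish.} The decoupled singlet was noticed in \cite{update,spectra}, where loops of $T_{1,2}$ were used to connect it to the standard model. We see that the couplings needed for those loops also restore SUSY.

One might hope that the supersymmetric vacua all lie outside the domain of the low energy Lagrangian of \cite{update}. They do not. The counting argument treats $\Lambda_3$ as a constant, whereas matching at the heavy thresholds gives
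\begin{equation}\label{match}
\Lambda_3^6=q\,m_1(S)^3\,m_2(S)^3 .
\end{equation}
Take $n=3$ with $y_{1,2,3}$ independent, and write $f=-3\sum_i x_iy_i$, where generically all $x_i\neq0$. Use the $m_i$ as coordinates on singlet space and set the Higgs fields to zero. In terms of $M=\tilde T_3T_3$, $B=\det T_3$, $\tilde B=\det\tilde T_3$ and a Lagrange multiplier $L$, the low energy superpotential is $W_P-3\sum_i x_im_i$, with
\begin{equation}\label{WP}
W_P=m_3\tr M+g_3B+\tilde g_3\tilde B+L\left(\det M-B\tilde B-\Lambda_3^6\right).
\end{equation}
Put $h=g_3\tilde g_3\neq0$, $\sigma=-L\Lambda_3^6$ and $\hat q=q/(x_1x_2)^3$. All of the $F$ term equations are solved by
$$M=x_3{\bf 1},\qquad m_{1,2}=\frac{\sigma}{x_{1,2}},\qquad m_3=-Lx_3^2,\qquad B=\frac{\tilde g_3}{L},\qquad\tilde B=\frac{g_3}{L},$$
where $L=-1/(\hat q\sigma^5)$ and $\sigma$ is any of the ten roots of
$$\hat q\,\sigma^6+h\,\hat q^2\sigma^{10}=x_3^3 .$$
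These vacua preserve the standard model gauge group. For small $q$ there are four simple roots with $\sigma^4\approx-1/(h\hat q)$. They have $m_{1,2}\propto q^{-1/4}$, $\Lambda_3\propto q^{-1/12}$ and $m_3\propto q^{1/4}$, which is just the ordering $m_3\ll\Lambda_3\ll m_{1,2}$ that justifies \eqref{WP}. The phenomenon is the same as the dynamical restoration of SUSY in \cite{iss}.

\subsection{The singlet sector}\label{singlets}

A working model needs singlet self-interactions, as well as $N\neq0$. The natural way to rescue the counting argument is to require that the singlet $F$ terms, $\partial W_S+\sum_A y_AO_A$, stay bounded away from zero for all values of $S$ and of the four $O_A$. Equivalently, the gradient of $W_S$ along $N$ is bounded away from zero. A direction in $N$ along which the derivative of $W_S$ is constant is again a free field, so we suppose there is none. We will show that {\it for renormalizable $W_S$ these requirements imply $n\geq3$, and that if $n=3$ the $F$ components of all the masses $m_A$ vanish in every vacuum.}

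A polynomial with no zeros is constant, so $\dim N\geq2$. Since $y_1\neq0$, we have $n\geq3$. For $n=3$, let $X,Y$ be coordinates along $N$, and put $P=\partial_XW_S$ and $Q=\partial_YW_S$. The polynomial map $(P,Q):\mathbb{C}^3\to\mathbb{C}^2$ misses a neighborhood of the origin. Its image is not dense, and so lies in an irreducible algebraic curve. Restricting the map to a line on which it is not constant, we see that this curve is parametrized by polynomials of degree at most two. It is therefore a line or a parabola.

If it were a line, a combination of $P$ and $Q$ would be constant and we would have a free field. If it is a parabola, a linear change of $X,Y$ gives $P=p(Q)$ with $p$ quadratic. Since $P$ has degree at most two, $Q$ has degree one. The identity $\partial_YP=\partial_XQ$ reads $p'(Q)\,\partial_YQ=\partial_XQ$. Both derivatives of $Q$ are constants while $p'(Q)$ is not, so both vanish. Thus $Q=m\Phi$, where $\Phi$ is a coordinate transverse to $N$, and
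$$W_S=X\,p(m\Phi)+mY\Phi+w(\Phi).$$
This is O'Raifeartaigh's model \cite{oraif}, and the $m_A$ depend only on $\Phi$. Apart from derivative terms, the scalar $Y$ enters the Lagrangian only through $mYF_\Phi+{\rm h.c.}$ Its equation of motion gives $\langle F_\Phi\rangle=0$ in any translation invariant state, whatever the strong dynamics does. So gaugino masses linear in the $F$ terms of the $m_A$ require at least four singlets, in models of this kind.

\subsection{The vacuum energy}\label{energy}

Five singlets are enough. Call them $X,Y,\Phi,\Psi,U$, and take
\begin{align}\label{model}
W={}&X\left(f_X+\tfrac12\kappa\Phi^2\right)+m\Phi Y+\tfrac12m\Psi^2+\lambda(U-U_0)\Phi\Psi+W_B,\\
W_B={}&f_UU+U\sum_{i=1}^3y_iO_i+g_3\det T_3+\tilde g_3\det\tilde T_3+\mu H_uH_d+W_{std}.\nonumber
\end{align}
The gauge group and charged matter are unchanged. $X$ couples as in \cite{oraif}, and $U$ couples to $\Phi$ and $\Psi$ like the pseudo-modulus in Shih's model \cite{shih}. We take $f_X,f_U,\kappa,\lambda,m,U_0$ positive, $y_i$ and $h$ non-zero, and $\kappa f_X<m^2$.

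SUSY is broken for all values of the couplings. A supersymmetric vacuum would have $\langle m\Phi\rangle=0$ and $\langle f_X+\frac12\kappa\Phi^2\rangle=0$, which contradicts the factorization of chiral operators. The difficulty is to locate the ground state. At $U=0$ the trianons are massless and can condense so as to cancel $f_U$. At tree level that is always favorable.

We expand in the singlet couplings alone, keeping the trianon sector intact, in the spirit of \cite{gmgm}. That is, we let $\epsilon\to0$ with
\begin{equation}\label{limit}
\kappa,\ \lambda,\ y_i\ \propto\ \epsilon,\qquad f_X,\ U_0\ \propto\ 1/\epsilon ,
\end{equation}
and with $m,f_U,q,g_3,\tilde g_3$ fixed. Fields range up to the cutoff, and we take $\epsilon\ln(M_U/m)\ll1$. The masses $y_iU_0$ and the scale $\Lambda_3$ are fixed in this limit. We choose them as in \cite{update}, with $T_{1,2}$ heavy and $T_3$ light and confined, and exclude the one value of $q$ at which $256\,q\,(hy_1y_2)^3=27y_3^6$.

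We will derive an explicit threshold $\Delta$, which obeys
\begin{equation}\label{Delta}
\Delta\ \geq\ \frac{\kappa^2f_X^2}{32\pi^2}\,\ln\left(1+\frac{\lambda^2U_0^2}{4m^2}\right),
\end{equation}
and has the following property. {\it If $f_U^2<\Delta$ and $\epsilon$ is small enough, the ground state has
\begin{equation}\label{ground}
U=U_0\left(1+O(\epsilon)\right),\qquad |F_U|=f_U\left(1+O(\epsilon)\right),
\end{equation}
and its trianon sector is gapped and preserves the standard model gauge group. If $f_U^2>\Delta$, there is a state of lower energy at $U=0$.}

The fields $s=\kappa X$ and $z=\lambda(U-U_0)$ have kinetic terms of order $1/\epsilon^2$, so they are classical, and we compute the lowest energy density at given $s,z$. Consider configurations whose energy density exceeds $f_X^2$ by an amount of order one. In these, $F_X+f_X$ and all the other $F$ terms are of order one. The only mass splitting among the singlets which survives the limit is then $\kappa f_X\,{\rm Re}\,\Phi^2$. The fields $\Phi,Y,\Psi$ become free, with the positive definite potential
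\begin{equation}\label{quad}
m^2|\Phi|^2+\kappa f_X\,{\rm Re}\,\Phi^2+|s\Phi+mY+z\Psi|^2+|z\Phi+m\Psi|^2 .
\end{equation}
They communicate with the fields of $W_B$ only through the vertex $\lambda\,\delta U\,\Phi\Psi$, which is of order $\epsilon$. The energies of the two sectors therefore add. Up to a constant,\footnote{The error stays small at large $s$ and $z$. The omitted terms are mass splittings of order $\epsilon$, changes of relative order $\epsilon$ in the supersymmetric masses, and higher singlet loops. They are enhanced at most by $\ln(M_U/m)$.}
\begin{equation}\label{sum}
V(s,z)=f_X^2+V_1(s,z)+E(z)+O(\epsilon).
\end{equation}
Here $V_1$ is the zero point energy of $\Phi,Y,\Psi$, and $E$ is the lowest energy density of the theory $W_B$ at the given value of $U$. That theory is supersymmetric by itself. So $E\geq0$, however strongly it is coupled and whatever the VEVs of the charged fields.

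To find $V_1$, integrate out the scalars $Y$ and $\Psi$ at Euclidean momentum $p$. Without the splitting, the inverse propagator of $\Phi$ is
$$D^{-1}=\min_{Y,\Psi}\Big[p^2\left(1+|Y|^2+|\Psi|^2\right)+m^2+|s+mY+z\Psi|^2+|z+m\Psi|^2\Big].$$
With it, the two real components of $\Phi$ have inverse propagators $D^{-1}\pm\kappa f_X$. The fermions cancel the determinant at zero splitting. Normalizing $V_1(0,0)=0$, we get the convergent integral
\begin{equation}\label{V1}
V_1(s,z)=\frac{1}{32\pi^2}\int_0^\infty p^2\,dp^2\ \ln\frac{1-\kappa^2f_X^2D^2}{1-\kappa^2f_X^2D_0^2},\qquad D_0=\frac1{p^2+m^2}.
\end{equation}
Dropping one or the other of the last two terms in $D^{-1}$ before minimizing gives
$$D^{-1}\geq p^2+m^2+\max\left\{\frac{p^2|z|^2}{p^2+m^2},\ \frac{p^2|s|^2}{p^2+m^2+|z|^2}\right\}.$$
In particular $D\leq D_0$, so the logarithm in \eqref{V1} is at least $\kappa^2f_X^2(D_0^2-D^2)\geq0$. For $p^2\geq m^2$ the maximum is at least
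$$r=\max\left\{\frac{|z|^2}{2},\ \frac{m^2|s|^2}{2m^2+|z|^2}\right\}.$$
We keep only this range of momenta, and use
$$\int_{m^2}^\infty u\,du\left[\frac1{(u+m^2)^2}-\frac1{(u+m^2+r)^2}\right]=\ln\left(1+\frac r{2m^2}\right)+\frac{r}{2(2m^2+r)} .$$
The result is a bound valid for all $s$ and $z$,
\begin{equation}\label{bound}
V_1(s,z)\geq\frac{\kappa^2f_X^2}{32\pi^2}\ln\left(1+\frac r{2m^2}\right).
\end{equation}
Thus $V_1$ vanishes only at the origin, has a positive definite Hessian there, and grows without bound in every direction. The threshold is its lowest value on the locus $U=0$,
$$\Delta=\min_s V_1(s,-\lambda U_0),$$
and \eqref{Delta} follows from \eqref{bound}.

Now consider $E$. At $U=0$ the configuration \eqref{vac} gives $E=0$. Elsewhere, the trianons can reduce $|F_U|=|f_U+\sum_i y_iO_i|$ by a finite amount only if some $O_i$ is of order $1/\epsilon$. We must show that there is no valley along which this can happen cheaply.

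Let $R$ be the norm of all the trianon fields, and let the $m_i=y_iU$ range over a compact set which excludes zero. We claim that the trianon $F$ terms and the $SU_P(3)$ $D$ terms give a potential of at least $cR^2$ at large $R$, for some $c>0$. Otherwise there is a sequence with $R\to\infty$ along which all of these terms are $o(R)$. The $F$ terms of the first two trianons are just mass terms, so those fields are $o(R)$. On a subsequence, $(T_3,\tilde T_3)/R$ then has a limit $(t,\tilde t)\neq(0,0)$. The remaining $F$ terms are
\begin{equation}\label{FT}
m_3\tilde T_3+g_3\adj T_3,\qquad m_3T_3+\tilde g_3\adj\tilde T_3,
\end{equation}
where $\adj$ denotes the adjugate matrix. Dividing by $R^2$ shows that $t$ and $\tilde t$ have rank at most one. The $D$ terms say that $tt^\dagger-\tilde t^\dagger\tilde t$ is a multiple of the identity. Its rank is at most two, so it is zero. Hence $t\neq0$ and
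$$(\tilde tt)^\dagger(\tilde tt)=(t^\dagger t)^2\neq0 .$$
On the other hand, multiplying the first expression in \eqref{FT} by $T_3$ gives
$$m_3\tilde T_3T_3+g_3\det T_3\,{\bf 1}=o(R^2).$$
The traceless part of this equation shows that $\tilde tt$ is a multiple of the identity. Having rank at most one, it vanishes. This contradiction proves the claim. The theory is perturbative at the scale of a large VEV, and logarithmic wave function factors cannot undo a power law. We did not use the standard model $D$ terms, so squark and slepton VEVs do not affect the argument.

States of bounded energy density therefore have $O_i$ of order one. As $\epsilon\to0$ the trianons settle into a supersymmetric vacuum of the theory with fixed masses $m_i$, and these vacua can be read off from \eqref{WP}. The baryon equations $g_3=L\tilde B$ and $\tilde g_3=LB$ force $L\neq0$. The meson equation, $L\adj M=-m_3{\bf 1}$, then forces $M=x{\bf 1}$, with $L=-m_3/x^2$. {\it So every one of these vacua preserves color.} The constraint becomes\footnote{For earlier work on baryonic deformations of the $N_F=N_C$ theory, see \cite{argurio}.}
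\begin{equation}\label{quartic}
x^3-\frac{h\,x^4}{m_3^2}=\Lambda_3^6 .
\end{equation}
The four roots are non-zero. They are simple unless $256h^3\Lambda_3^6=27m_3^6$, which by \eqref{match} is the case we excluded. The color singlet composites are then massive, and the octet has a mass term proportional to $Lx\neq0$. Each vacuum is gapped, for any positive K\"ahler metric on the smooth moduli space. Being isolated, it is invariant under the connected flavor group $SU(3)^3$.

We conclude that $E=f_U^2+O(\epsilon)$, uniformly on compact sets of $z$ which avoid $U=0$. Suppose now that $f_U^2<\Delta$, and choose $\delta>0$ with $f_U^2+\delta<\Delta$. The set where $V_1\leq f_U^2+\delta$ is compact, by \eqref{bound}, and avoids $U=0$, by the definition of $\Delta$. Outside it, $E\geq0$ shows that $V$ exceeds $V(0,0)$ for small $\epsilon$. Inside it,
$$V=f_X^2+f_U^2+V_1(s,z)+O(\epsilon),$$
with a correction which is smooth on each of the four branches. The minimum is therefore at $s,z=O(\epsilon)$, which gives \eqref{ground}. The correction selects among the roots of \eqref{quartic}, and nothing below depends on which it selects. If instead $f_U^2>\Delta$, the lowest point with $U=0$ has energy $f_X^2+\Delta+O(\epsilon)$, and this is below $V(0,0)$. That completes the derivation.

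\subsection{The superpartner masses}\label{soft}

The trianons feel SUSY breaking through the $F$ components $y_iF_U$ of their masses. These are of order $\epsilon$, while the gap is of order one. We can therefore integrate out the whole sector supersymmetrically, with $U$ as a background superfield, and apply the method of \cite{gr,aglr}. It works here in spite of confinement because $U$ is the only holomorphic scale in the trianon sector. By \eqref{match}, even $\Lambda_3$ is proportional to $U$.

Assign R charge $2/3$ to $U$ and to all the trianons. The trianon superpotential has charge $2$. The $SU_P(3)$ anomaly is $6+18\times(-\frac13)=0$, so $q$ is neutral, as are $y_i$, $g_3$ and $\tilde g_3$. The three trianon flavors of each standard model group contribute $6\times(-\frac13)=-2$ to the charge of its instanton factor $e^{2\pi i\tau_a}$, with hypercharge in the unified normalization. Below the gap there are no fermions from this sector left to match the anomaly. The threshold correction must then multiply $e^{2\pi i\tau_a}$ by a holomorphic function of $U$ with charge $2$:
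$$e^{2\pi i\tau_a^{low}}=c_a\,U^3\,e^{2\pi i\tau_a}.$$
All dependence on the strong dynamics, and on the choice of root, is in the constants $c_a$. They drop out of the $F$ component of $\tau_a^{low}$, and the gaugino masses are
\begin{equation}\label{gaugino}
m_{1/2}^a=3\,\frac{\alpha_a}{4\pi}\,\frac{f_U}{U_0}.
\end{equation}
This holds at leading order in $\epsilon$ and $\alpha_a$, and is exact in the Pyramid gauge coupling and in $g_3,\tilde g_3$.

Sfermion masses come from wave function factors, so for them we also need the non-holomorphic scaling. Let $\gamma$ be the size of the trianon anomalous dimensions above the heavy thresholds, where they are perturbative. Up to corrections of order $\gamma$, a change in $|U|$ rescales all physical masses in the sector, including those of the composites, by the same factor. The trianons add $3$ to each beta function coefficient above these masses, and nothing below them. At a fixed scale below the gap we therefore have
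$$\frac{\partial\alpha_a}{\partial\ln|U|}=\frac{3\alpha_a^2}{2\pi}.$$
The wave function factor $Z$ of a field with Casimirs $C_a$ runs according to $d\ln Z/d\ln p=\sum_aC_a\alpha_a/\pi$. Just below the gap this gives
$$\frac{\partial^2\ln Z}{\partial(\ln|U|)^2}=-\sum_a\frac{3C_a\alpha_a^2}{2\pi^2}.$$
There is also a finite threshold correction to $\ln Z$, which we cannot calculate. It is dimensionless, so it depends on $|U|$ only through running couplings, and does not contribute at this order. The squared mass is $-\frac14|F_U/U|^2$ times the second derivative, or
\begin{equation}\label{sfermion}
\tilde m^2=6\sum_aC_a\left(\frac{\alpha_a}{4\pi}\right)^2\frac{f_U^2}{U_0^2}\,\left(1+O(\gamma)\right).
\end{equation}
The trianons generate no hypercharge $D$ term at this order, since their vacuum is $SU(3)^3$ invariant. The squared masses are positive and flavor blind. Equations \eqref{gaugino} and \eqref{sfermion} are those of minimal gauge mediation with three messengers, although the colored messengers are confined.

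\section{Discussion and Conclusions}

The Pyramid Scheme requires an absolutely stable SUSY violating vacuum, with unbroken color and massive gauginos. With a linear singlet superpotential there is no such vacuum, for any number of singlets. With three singlets and generic couplings to the trianons there is none for any singlet superpotential. The model \eqref{model} has one. Its stability follows from the global bound \eqref{bound}, the positivity of energy in the strongly coupled sector, and the growth of the trianon potential. We needed to know nothing about the K\"ahler metric of the composites except that it is positive. That metric still controls the masses of the composites themselves, but not the leading soft masses.

There is no conflict with \cite{ks}, because our vacuum is not the minimum of the tree level potential. The price is that most of the SUSY breaking resides in $X$. According to \eqref{Delta}, the vacuum is absolutely stable whenever
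$$\frac{f_U}{f_X}<\frac{\kappa}{4\sqrt2\,\pi}\left[\ln\left(1+\frac{\lambda^2U_0^2}{4m^2}\right)\right]^{1/2}.$$
The right hand side is of first order in the singlet couplings. The corresponding condition in \cite{dlp} is of second order, with a coefficient $1/8\pi^2$.

We have given up two features of \cite{update}. The first is the second pair of determinant terms. If it is present, the $D$ terms of $T_2$ and $T_3$ can cancel each other at large field, and our growth estimate fails. That pair was introduced to allow $\Lambda_3$ to lie closer to the heavy trianon masses without a Landau pole \cite{pole}. This matters less now, since \eqref{gaugino} is independent of $\Lambda_3$. The model has two conserved trianon numbers, and we have not studied its cosmology. The second is the coupling of singlets to $H_uH_d$. Electroweak symmetry breaking and the Higgs mass must be obtained as in ordinary gauge mediation, and we have no improvement to report on the tuning of the weak scale. The flat directions of the supersymmetric standard model are lifted only at order $\epsilon^2$, by the soft terms. Our global analysis fixes the singlets and trianons, whatever happens along those directions.

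We have not reworked the discrete R charge assignments. A $U^3$ term is allowed by any symmetry which allows $UO_3$ and both determinants, so its smallness is only technically natural. A coefficient of order $\epsilon^3$ would shift $F_U$ by $O(\epsilon)$ and change none of our results. We also do not know whether four singlets would suffice.

Finally, the model does not reconcile $K\sim1$ with experiment. A gluino above the LHC limit of roughly $2$ TeV \cite{pdg} needs $f_U/U_0\gtrsim100$ TeV. Our expansion requires $|y_i|f_U\ll|y_iU_0|^2$, and hence $f_U/U_0\ll\sqrt F$, so that $K\gg10^2$. The gaugino-composite mixing of \cite{dirac,review} is of higher order in SUSY breaking, and could help only when the splittings are comparable to the gap, where our expansion does not apply. The results of Section \ref{susy} hold in that regime too, and any model which is to work there must avoid the vacua \eqref{vac}.

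\end{document}
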